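\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}
\title{A classification of semifields of prime dimension with narrow or sparse multiplication}
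\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nagy and Zhou recently disproved Menichetti's classification of the semifields of prime dimension $n$ over a large field $\F_q$. We prove a corrected classification, for every prime $n$ and every $q>2n^4$, for all multiplications $\sum c_{ij}x^{\sigma^i}y^{\sigma^j}$ that have exponents $0\le i,j\le n/6$ or have at most $\log_{144}n$ terms. Up to isotopy there are three families: the fields, Albert's twisted fields, and a family defined by a $3\times3$ determinant which contains the examples of Nagy and Zhou. For $q$ large compared with the degree, we also determine all polynomials over $\F_q$ that define an $\F_q$-bilinear semifield multiplication in infinitely many prime dimensions.
\end{abstract}

\section{Introduction}
\subsection{Overview}
A finite \emph{semifield} is a finite algebra without zero divisors whose multiplication need not be associative. Semifields coordinatize projective planes \cite{Knuth} and are the rank-metric codes of largest possible distance \cite{Sheekey}. It is a basic problem to decide how far the known constructions are from being complete.

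Most constructions work with coordinates over an intermediate field. K\"olsch \cite{Kolsch} showed that about a dozen families of order $p^{2m}$ come from two constructions with semilinear maps on $\F_{p^m}^2$. He observed that far fewer families are known in odd dimension, and asked for analogues there. Further constructions over intermediate fields have since appeared \cite{GK,KSZ}. In \emph{prime} dimension there is no intermediate field, and here a complete list was long believed to exist.

Menichetti \cite{Men77} proved that every three-dimensional semifield over $\F_q$ is a field or one of Albert's generalized twisted fields \cite{Albert}. Kaplansky \cite{Kap} conjectured the same in dimension five for large $q$, and Menichetti \cite{Men96} asserted it in every prime dimension. In 2026, Nagy and Zhou \cite{NZ} found gaps in that proof and gave counterexamples for all primes $n\ge5$ and all $q\equiv1\pmod 3$. Their multiplication has only six terms. One might therefore expect it to be the first of a series of families with more and more terms.

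We show that there is no such series. The examples of Nagy and Zhou lie in a family with free parameters, the \emph{determinant semifields} of Construction~\ref{con:det}, and this is the only family that has to be added.

\begin{theorem}\label{thm:main}
Let $n$ be a prime, let $q>2n^4$ be a prime power and let $\sigma$ generate $\Gal(\F_{q^n}/\F_q)$. Suppose that
\[x\circ y=\sum_{0\le i,j<n}c_{ij}\,x^{\sigma^i}y^{\sigma^j},\qquad c_{ij}\in\F_{q^n},\]
has no zero divisors and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $c_{ij}=0$ unless $i\le n/6$ and $j\le n/6$;
\item the number $\ell$ of non-zero coefficients satisfies $144^{\ell-1}<n$.
\end{enumerate}
Then $(\F_{q^n},+,\circ)$ is isotopic to a field, a generalized twisted field or a determinant semifield.
\end{theorem}

The theorem holds in every characteristic and assumes nothing about commutativity or autotopisms. In (a), more than $n^2/36$ of the $n^2$ coefficients are arbitrary. In (b), the positions of the terms are arbitrary. We do not settle the classification without (a) or (b); see Open Problem~\ref{prob:full}.

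For a fixed polynomial, the bound on $q$ does not have to grow with $n$. This gives a result of the kind studied for exceptional planar and scattered polynomials \cite{BZ,CSZ}.

\begin{theorem}\label{thm:exc}
For each $d\ge1$ there is a $q_0$ with the following property. Let $q>q_0$ and let $f=\sum_{0\le i,j\le d}c_{ij}X^{q^i}Y^{q^j}\in\F_q[X,Y]$ define a semifield on $\F_{q^n}$ for infinitely many primes $n$. Then each of these semifields with $n>d$ is isotopic to a field, a generalized twisted field or a determinant semifield.
\end{theorem}

Our starting point is the same as in \cite{Men96}: in prime dimension, the determinant of $y\mapsto x\circ y$ splits into linear factors. We then read $x\circ y=0$ as a linear recurrence for the conjugates of $y$, which is steered by the conjugates of $x$. The transfer matrices of the recurrence determine an algebraic group. If this group is not solvable, we can steer a solution back to its starting point in $n$ steps, which contradicts the splitting. So the recurrence is triangular, and this is restrictive enough to determine the multiplication.

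\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the language and recalls the splitting of the determinant. In Section~\ref{sec:con} we construct the determinant semifields. Section~\ref{sec:tri} contains the main step, the triangularization of the recurrence (Theorem~\ref{thm:tri}). In Section~\ref{sec:red} we use it to remove linear substitutions from the multiplication. In Section~\ref{sec:rec} we identify what remains and prove Theorems~\ref{thm:main} and~\ref{thm:exc}. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}
Let $K=\F_q$ and $L=\F_{q^n}$. By a \textbf{semifield} we mean a $K$-bilinear multiplication $\circ$ on $L$ without zero divisors; we do not require an identity. Two semifields are \textbf{isotopic} if $N_1(x\circ_1y)=N_2(x)\circ_2N_3(y)$ for additive bijections $N_1,N_2,N_3$. A \textbf{generalized twisted field} is a semifield with multiplication $xy-\eta x^{\rho}y^{\rho'}$, where $\eta\in L$ and $\rho,\rho'\in\Gal(L/K)$.

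\subsection{Notation}
\begin{notation}
\begin{itemize}
\item[]
\item $\Tr$ and $N_{L:K}$ are the trace and the norm from $L$ to $K$.
\item $\Omega$ is an uncountable algebraically closed field containing $L$.
\item $\sigma$ is a generator of $\Gal(L/K)$, extended to $\Omega$ as an integer power of the Frobenius automorphism.
\item $X_i,Y_i$ $(i\in\Z)$ are indeterminates. Monomials may have negative exponents.
\item $\varphi$ applies $\sigma$ to coefficients and raises all indices by one. On sequences $g\in\Omega^\Z$ it acts by $(\varphi g)_{i+1}=g_i^\sigma$.
\end{itemize}
\end{notation}

\subsection{Formulas and the Knuth orbit}
A multiplication corresponds to the trilinear form $\Tr(z\,(x\circ y))$. Permuting $x,y,z$ in this form preserves the absence of zero divisors and produces the \textbf{Knuth orbit} \cite{Knuth}. We will need to regard exponents of $\sigma$ as integers rather than as residues modulo $n$.

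\begin{definition}
A \textbf{formula} is a map $t\colon\Z^3\to L$ with
\[t(i+1,j+1,k+1)=t(i,j,k)^\sigma\]
whose support consists of finitely many orbits under translation by $(1,1,1)$. These orbits are its \textbf{terms}. We call $t$ a \textbf{semifield formula} if
\[\cT_t(x,y,z)=\sum_{\text{terms}}\Tr\bigl(t(i,j,k)\,x^{\sigma^i}y^{\sigma^j}z^{\sigma^k}\bigr)\]
is the trilinear form of a semifield. The \textbf{width} of $i-j$ is its maximum minus its minimum on the support, and likewise for $i-k$ and $j-k$. A formula is \textbf{narrow} if the sum of any two of its three widths is at most $n/2$.
\end{definition}

Three operations preserve narrow semifield formulas. We may \emph{shift} one of the indices by a constant, which is an isotopy. We may \emph{permute} the indices. We may also \emph{reverse} the formula, replacing $(i,j,k)$ by $(-i,-j,-k)$ and $\sigma$ by $\sigma^{-1}$. A semifield formula with one term gives a field, and one with two terms gives a generalized twisted field, up to isotopy.

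To a formula we attach the bilinear forms
\[E_m=\sum_{i,j}t(i,j,m)X_iY_j,\qquad m\in\Z.\]
We have $E_{m+1}=\varphi(E_m)$, and $E_{m+n}$ arises from $E_m$ by adding $n$ to all indices.

\subsection{The determinant in prime dimension}
Read all indices modulo $n$, and let $D(X_0,\dots,X_{n-1})$ be the determinant of $E_0,\dots,E_{n-1}$ as linear forms in $Y_0,\dots,Y_{n-1}$. The next lemma goes back to Menichetti \cite{Men96}. We include the proof. It uses the theorem of Cafure and Matera \cite{CM} that an absolutely irreducible hypersurface of degree $n$ over $\F_q$ has a rational point when $q>2n^4$.

\begin{lemma}\label{lem:norm}
Let $n$ be prime, $q>2n^4$, and let $t$ be a semifield formula. Then $D$ is a non-zero multiple of $\prod_{m=0}^{n-1}\varphi^m(l)$ for some linear form $l$.
\end{lemma}
\begin{proof}
Write $x$ in a $K$-basis of $L$. The invertible change of variables $X_i=x^{\sigma^i}$ turns $D$ into the determinant of $y\mapsto x\circ y$, and turns $\varphi$ into the action of $\sigma$ on coefficients. This determinant is a form over $K$ of degree $n$ in $n$ variables without non-trivial zeros. By the Chevalley--Warning theorem it is irreducible over $K$. So its absolutely irreducible factors are conjugate, and their number divides $n$. By \cite{CM} their number is not $1$.
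\end{proof}

\section{A construction from three semilinear maps}\label{sec:con}
The following construction works for all $n\ge2$ and all $q\ge4$.

\begin{construction}[Determinant semifields]\label{con:det}
Let $\tau$ generate $\Gal(L/K)$, let $c_1,c_2,c_3\in L^*$ and put $T_u(x)=c_ux^\tau$. Then
\begin{equation}\label{eq:det}
\Tr\det\begin{pmatrix}x&T_1x&T_1^2x\\ y&T_2y&T_2^2y\\ z&T_3z&T_3^2z\end{pmatrix}
\end{equation}
is the trilinear form of a semifield if and only if $N_{L:K}(c_1)$, $N_{L:K}(c_2)$, $N_{L:K}(c_3)$ are distinct.
\end{construction}
\begin{proof}
Let $x\neq0$, $W=x\,T_2y-y\,T_1x$ and $V=x\,T_3z-z\,T_1x$. The determinant with rows $(x_i),(y_i),(z_i)$, $i=0,1,2$, multiplied by $x_1$, is
\[(x_0y_1-x_1y_0)(x_1z_2-x_2z_1)-(x_0z_1-x_1z_0)(x_1y_2-x_2y_1).\]
So \eqref{eq:det} equals
\[\Tr\Bigl(\frac{c_3WV^\tau-c_2VW^\tau}{x^\tau}\Bigr)=\Tr\Bigl(V^\tau\Bigl(\frac{c_3W}{x^\tau}-\frac{c_2^\tau W^{\tau^2}}{x^{\tau^2}}\Bigr)\Bigr).\]
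Suppose the norms are distinct and $y\ne0$. Taking norms shows that $W\ne0$, that $z\mapsto V$ is bijective, and that the inner bracket is non-zero. Hence the form is non-zero for some $z$. Conversely, if $c_1$ and $c_2$ have the same norm, then $W=0$ for some $y\ne0$ by Hilbert's Theorem~90. The other two pairs follow by symmetry.
\end{proof}

The family is closed under the Knuth operations. A factor $\omega\in L^*$ in front of the determinant gives nothing new, since it disappears when $x$ is replaced by $\omega x$ and $T_1$ by $\omega T_1\omega^{-1}$.

\begin{remark}
If $c_1,c_2,c_3$ are the three cube roots of unity in $K$, then \eqref{eq:det} is a multiple of the form of Nagy and Zhou. The three steps of the proof correspond to the three factors in their matrix factorization \cite[Section~3]{NZ}. They prove that their semifields are not isotopic to fields or twisted fields, so the third family in Theorem~\ref{thm:main} cannot be omitted.

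With derivatives in place of the $T_u$, the form \eqref{eq:det} becomes the integral of a Wronskian. This gives the exceptional operator of order three in Grozman's list of invariant bilinear differential operators \cite{Grozman}. Theorem~\ref{thm:main} resembles that classification, although we do not use it.
\end{remark}

\section{Triangularizing the multiplication}\label{sec:tri}
From here until the end of Section~\ref{sec:proofmain}, $n$ is prime and $q>2n^4$.

In this section $t$ is a narrow semifield formula with positive widths. Let $w$ and $r$ be the widths of $i-k$ and $j-k$, so that
\begin{equation}\label{eq:narrow}
n\ge2(w+r).
\end{equation}
We shift the indices so that $\max(i-k)=\max(j-k)=0$, and then call $t$ \emph{normalized}. We have
\[E_m=\sum_{j=0}^ra_{m,j}Y_{m-j},\]
where the $a_{m,j}$ are linear forms in $X_{m-w},\dots,X_m$. The forms $\alpha_m=a_{m,0}$ and $\beta_m=a_{m,r}$ are non-zero. Put
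\[\bX_m=(X_m,\dots,X_{m-w+1}),\qquad \by_m=(y_m,\dots,y_{m-r+1})^{\mathsf T}.\]
A sequence $y$ satisfies $E_m=0$ if and only if $\by_m=A_m\by_{m-1}$, where $A_m$ is the companion matrix with first row $-(a_{m,1},\dots,a_{m,r})/\alpha_m$. Note that $\det A_m=\pm\beta_m/\alpha_m$.

\begin{theorem}\label{thm:tri}
\begin{enumerate}[label=(\alph*)]
\item[]
\item Each $\beta_m$ is a scalar multiple of some $\alpha_{m'}$.
\item There is an $N$ and, for each $m\ge N$, a complete flag $F_m^1\subset\dots\subset F_m^r$ of $r$-space that is defined over $\Omega(\bX_m)$, such that $A_mF^p_{m-1}=F^p_m$ for all $p$ and all $m>N$.
\end{enumerate}
\end{theorem}

The point of (b) is that the flag depends only on the last $w$ variables.

\subsection{Paths}
A \emph{node} at time $m$ is a pair $(m,\bs)$, where $\bs\in\Omega^w$ has algebraically independent entries over $L$. A \emph{path} from $(m,\bs)$ to $(m',\bs')$, where $m<m'$, is a sequence $x_{m-w+1},\dots,x_{m'}$ in $\Omega$ such that any $w+1$ consecutive entries are algebraically independent over $L$, and $\bx_m=\bs$, $\bx_{m'}=\bs'$. Here $\bx_m=(x_m,\dots,x_{m-w+1})$. The \emph{matrix} of the path is the value of $A_{m'}\cdots A_{m+1}$, an element of $\GL_r(\Omega)$. Paths can be joined at a common node. A path from $(m,\bs)$ to $(m+n,\bs)$ is called \emph{closed}.

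\begin{lemma}\label{lem:closed}
The matrix of a closed path does not have the eigenvalue $1$.
\end{lemma}
\begin{proof}
If $X_0=\dots=X_w=0$, then $E_w$ vanishes and so does $D$. Hence one linear factor of $D$ involves only these variables. By Lemma~\ref{lem:norm}, every factor involves only $w+1$ cyclically consecutive variables. So $D$ does not vanish on the periodic extension of a closed path. A non-zero fixed vector of its matrix would give a non-zero solution $y$ of period $n$, which forces $D=0$.
\end{proof}

\subsection{The group of the recurrence}
Suppose the node $P'$ is at least $2w$ steps later than $P$. Let $G(P',P)\subseteq\GL_r(\Omega)$ be the Zariski closure of the set of matrices of paths from $P$ to $P'$. We obtain such a path whenever the intermediate entries are algebraically independent over the entries of $P$ and $P'$. Thus $G(P',P)$ is the closure of the image of a rational map on an affine space, and it is irreducible. Fix a node $O=(0,\bs_0)$ and write $G_m(\bs)=G((m,\bs),O)$.

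\begin{lemma}\label{lem:group}
There are $N\ge2w$, a closed connected subgroup $H\le\GL_r(\Omega)$ and matrices $\gamma,\kappa\in\GL_r(\Omega)$ such that the following hold for all nodes $P=(m,\bs)$ and $P'=(m',\bs')$ with $m'>m\ge N$.
\begin{enumerate}[label=(\roman*)]
\item $G_m(\bs)=pH$ for every $p\in G_m(\bs)$.
\item If $M$ is the matrix of a path from $P$ to $P'$, then $MG_m(\bs)=G_{m'}(\bs')$.
\item If $m'-m\ge N$ and $p\in G_m(\bs)$, then $G(P',P)p=G_{m'}(\bs')$.
\item $G_{m+n}(\bs)=G_m(\bs)\gamma$ and $G_{m+1}(\bs^\sigma)=G_m(\bs)^\sigma\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Joining paths gives $G(P'',P')G(P',P)\subseteq G(P'',P)$. Choose a pair of nodes for which $\dim G$ is largest. Moving both nodes by $n$ steps does not change $G$, so a translate of this pair can be inserted between any two nodes that are far enough apart. Hence there is an $N\ge 2w$ such that $G(P',P)$ has the largest dimension whenever the times differ by at least $N$. An inclusion between irreducible closed sets of equal dimension is an equality. This proves (ii) and (iii).

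Take a node $P^-$ at time $-N$. For $p\in G(P,O)$ and $g\in G(O,P^-)$, the same argument gives $G(P,O)g=G(P,P^-)=p\,G(O,P^-)$. So
\[H:=p^{-1}G(P,O)=G(O,P^-)g^{-1}\]
depends neither on $P$ nor on $p$. Replacing $p$ by $ph$ shows that $h^{-1}H=H$ for all $h\in H$. Therefore $H$ is a group, and (i) holds.

For the first identity in (iv), take any $\gamma\in G((n,\bs_0),O)$. For the second, note that $G_m(\bs)^\sigma=G((m+1,\bs^\sigma),(1,\bs_0^\sigma))$. Choose $g_1\in G((1,\bs_0^\sigma),P^-)$. Then $G_m(\bs)^\sigma g_1=G_{m+1}(\bs^\sigma)g$, and we take $\kappa=g_1g^{-1}$.
\end{proof}

We use standard facts on linear algebraic groups, for which we refer to \cite{Hum}. Fix a Borel subgroup $B=\Theta U$ of $H$, with maximal torus $\Theta$ and unipotent radical $U$. Let $\overline V$ be the direct sum of the layers of the socle series of the $H$-module $\Omega^r$. Let $S\le H$ be the subgroup that fixes the space $\overline V^U$ of $U$-invariants pointwise.

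By (i) and (iv), $\gamma^{-1}H\gamma=H$ and $\kappa^{-1}H^\sigma\kappa=H$. We may multiply $\gamma$ and $\kappa$ on the right by elements of $H$. By the conjugacy of Borel subgroups and of maximal tori, we can thus assume that $\gamma$ normalizes $B$ and $\Theta$, and that $\kappa^{-1}B^\sigma\kappa=B$. Since $S$ is determined by $H$ and $B$, it is normalized by $\gamma$ and $\Theta$, and $\kappa^{-1}S^\sigma\kappa=S$.

\begin{lemma}\label{lem:dim}
We have $\dim H/S\le r$.
\end{lemma}
\begin{proof}
The module $\overline V$ is semisimple, and the weight spaces of $\Theta$ on $\overline V^U$ are the highest weight spaces of its isotypic components. Choose a non-zero vector $v_\chi$ in each of them. An element of $H$ that fixes $\sum v_\chi$ fixes every $v_\chi$. It then fixes the images of the $v_\chi$ under all $H$-endomorphisms of $\overline V$, and these span $\overline V^U$. So $S$ is the stabilizer of a single vector in an $r$-dimensional space.
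\end{proof}

\subsection{Closing a path}
The number $N$ may be much larger than $n$. The next proof shows that modulo $S$, only $w+r$ steps are needed to reach a general position. The dimension count in it is of a kind familiar from discrete-time control theory, compare \cite{JS}.

\begin{proposition}\label{prop:close}
For every $\theta\in\Theta$ there is a closed path whose matrix is conjugate to an element of $\theta\gamma S$.
\end{proposition}
\begin{proof}
Let $\Lambda\subset\Omega$ be a countable algebraically closed field over which $\bs_0,H,S,\gamma,\kappa,\theta$ are defined. It is stable under $\sigma$. Put $e=w+\dim H/S$. By Lemma~\ref{lem:dim} and \eqref{eq:narrow}, $n\ge2e$.

For $m\ge N$, call a point $(\bs,pS)\in\Omega^w\times\GL_r(\Omega)/S$ \emph{generic at time $m$} if $\bs$ is algebraically independent over $\Lambda$, $p\in G_m(\bs)$, and the point has transcendence degree $e$ over $\Lambda$. The variety $G_m(\bs)/S$ is irreducible of dimension $e-w$ and defined over $\Lambda(\bs)$. So all generic points at time $m$ are conjugate under $\Aut(\Omega/\Lambda)$. If $\zeta$ is generic at time $m$, then by Lemma~\ref{lem:group}(iv)
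\begin{equation}\label{eq:generic}
\zeta^\sigma\kappa\text{ is generic at time }m+1,\qquad \zeta\theta\gamma\text{ is generic at time }m+n.
\end{equation}
Here matrices act on the second component by right multiplication.

Start at $O$ and continue with elements $x_1,x_2,\ldots$ that are algebraically independent over $\Lambda$. Let $p_m$ be the matrix of this path up to time $m$. Then $\zeta_m=(\bx_m,p_mS)$ is generic at time $m$ for $m\ge N$, and $\zeta_{m+1}$ is a rational function of $\zeta_m$ and $x_{m+1}$. Let $h(l)$ be the transcendence degree of $\zeta_{m+l}$ over $\Lambda(\zeta_m)$. It does not depend on $m\ge N$: this follows from \eqref{eq:generic} and $A_{m+1}=\varphi(A_m)$. We have $h(0)=0$, and $h(l)=e$ for $l\ge N$ by Lemma~\ref{lem:group}(iii).

The elements $x_{m+2},x_{m+3},\dots$ are independent over $\Lambda(\zeta_m,\zeta_{m+1})$. So $\zeta_{m+l+1}$ has transcendence degree $h(l)$ over this field. It follows that $h(l+1)\ge h(l)$, with equality if and only if $\zeta_{m+l+1}$ is algebraically independent of $\zeta_{m+1}$ over $\Lambda(\zeta_m)$. In the case of equality, the pair $(\zeta_{m+l+1},x_{m+l+2})$ has the same independence property, and hence so does $\zeta_{m+l+2}$. Then $h(l+2)=h(l+1)$. Thus $h$ increases strictly until it becomes constant, and
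\[h(l)=e\qquad\text{for all }l\ge e.\]

Fix $m\ge N$. Since $n-e\ge e$, each of the pairs $(\zeta_{m+e},\zeta_{m+n})$ and $(\zeta_{m+e},\zeta_m\theta\gamma)$ consists of generic points at times $m+e$ and $m+n$ that are independent over $\Lambda$. As $\Lambda$ is algebraically closed, some $\psi\in\Aut(\Omega/\Lambda)$ maps the first pair to the second. Consider the sequence
\[x_{m-w+1},\ \dots,\ x_{m+e},\ \psi(x_{m+e+1}),\ \dots,\ \psi(x_{m+n}).\]
It is a join of two paths because $\psi(\bx_{m+e})=\bx_{m+e}$, and it is closed because $\psi(\bx_{m+n})=\bx_m$. Since $\psi$ fixes $p_{m+e}S$, its matrix $M$ satisfies
\[Mp_mS=\psi(p_{m+n}S)=p_m\theta\gamma S.\]
So $p_m^{-1}Mp_m\in\theta\gamma S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Elements of $\theta\gamma S$ normalize $H$, so they act on $\overline V$, with the same eigenvalues as on $\Omega^r$. On $\overline V^U$ they act as $\theta\gamma$. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:close}, no $\theta\gamma$ has a non-zero fixed vector in $\overline V^U$.

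The matrix $\gamma$ permutes the weights of $\Theta$ on $\overline V^U$. Let $\chi_1,\dots,\chi_u$ be an orbit and let $\chi=\chi_1+\dots+\chi_u$, in additive notation. On the weight space of $\chi_1$ we have $(\theta\gamma)^u=\chi(\theta)\gamma^u$. If $\chi\ne0$, then $\chi\colon\Theta\to\Omega^*$ is onto, so for a suitable $\theta$ this map fixes a vector $v\neq0$. Then $\sum_{i=0}^{u-1}(\theta\gamma)^iv$ is a non-zero fixed vector of $\theta\gamma$, which is impossible. So every orbit has sum zero.

The $\chi_i$ are dominant weights of the reductive quotient of $H$. Dominant weights with sum zero vanish on all simple coroots. Hence all composition factors of $\Omega^r$ have dimension one, and $H$ preserves a complete flag $F^1\subset\dots\subset F^r$. Moreover $\overline V^U=\overline V$, and the sum of all weights, counted with multiplicity, is zero. So $H\le\SL_r(\Omega)$.

(a) By Lemma~\ref{lem:group}, the matrix of any closed path starting at a time $m\ge N$ is conjugate to an element of $H\gamma$, so it has determinant $\det\gamma$. Therefore $\prod_{m\bmod n}\beta_m/\alpha_m$ is constant when indices are read modulo $n$. By unique factorization, $\beta_m$ is proportional to some $\alpha_{m'}$ modulo $n$. The indices occurring in either form differ by at most $w<n/2$. So the two forms are proportional once $m'$ is changed by a suitable multiple of $n$.

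(b) For $m\ge N$ take a path from $O$ to time $m$ and replace its last $w$ entries by the indeterminates $\bX_m$. Its matrix becomes an element $\Gamma_m\in\GL_r(\Omega(\bX_m))$, and $\Gamma_m(\bs)\in G_m(\bs)$ whenever $\bs$ is algebraically independent over the other entries. By Lemma~\ref{lem:group}, $\Gamma_m^{-1}A_m\Gamma_{m-1}$ takes values in $H$ on a Zariski dense set. So we can take $F_m^p=\Gamma_mF^p$.
\end{proof}

\section{Removing linear substitutions}\label{sec:red}
Let $l$ be a linear form in the $X_i$ with coefficients in $L$. Replacing each $X_i$ by $\varphi^i(l)$ in all $E_m$ turns a formula $t'$ into a formula $t$. We call this a \emph{substitution}, and define substitutions in the other two variables by permuting indices. The form $\cT_t$ is the composition of $\cT_{t'}$ with a linearized polynomial in one variable. If $t$ is a semifield formula, this polynomial is bijective, so $t'$ defines an isotopic semifield.

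\begin{definition}
A formula is \textbf{reduced} if each of the six differences $\pm(i-j)$, $\pm(i-k)$, $\pm(j-k)$ attains its maximum on exactly one term.
\end{definition}

\begin{proposition}\label{prop:reduce}
Every narrow semifield formula $t$ arises by substitutions from a reduced narrow semifield formula. If $t$ has values in $K$, then the reduced formula and the substitutions have coefficients in $K$.
\end{proposition}
\begin{proof}
If a width is zero, then $t$ arises by a substitution from a formula with one term. So suppose that the widths are positive and that $t$ is not reduced. After permuting and normalizing, $\alpha_m$ involves at least two variables. Let $e\geq1$ be the difference between its largest and its smallest index.

We claim that every $a_{m,j}$ is a finite linear combination of the forms $\alpha_i$, $i\in\Z$. These forms are linearly independent. So the claim gives a unique formula $t'$ from which $t$ arises by the substitution $X_i\mapsto\alpha_i$, and $t'$ has values in $K$ if $t$ does. Two of the widths drop by $e$ and the third is unchanged. The proposition then follows by induction.

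Let $\Xi\subset\Omega^\Z$ be the $e$-dimensional space of common zeros of all $\alpha_i$. Modulo the $\alpha_i$, any linear form is congruent to one in $X_1,\dots,X_e$, and these are coordinates on $\Xi$. So we must show that all $a_{m,j}$ vanish on $\Xi$. Whether $a_{m,j}$ does so is independent of $m$, because $\varphi(\Xi)=\Xi$. Suppose that $j$ is the least index for which it does not. As $\Omega$ is uncountable, there is a $\xi\in\Xi$ with $a_{m,j}(\xi)\ne0$ for all $m$.

Replace $X_i$ by $X_i+\lambda\xi_i$ throughout, and let $\deg$ denote the degree of a rational function in the new variable $\lambda$. The forms $\alpha_m$ are unchanged, and so are the $\beta_m$ by Theorem~\ref{thm:tri}(a). Fix $m\ge N+w$ and put $M_l=A_{m+l}\cdots A_{m+1}$ for $l\ge r$. We estimate the degrees in $M_l$ in two ways.

\emph{Lower bound.} Consider the determinant of $E_{m+1},\dots,E_{m+l}$ with respect to $Y_{m+1-j},\dots,Y_{m+l-j}$. The coefficients of $\lambda$ in this $l\times l$ matrix form a triangular matrix with non-zero diagonal, so the determinant has degree $l$. The maximal minors of a matrix of full rank are proportional, up to sign, to the complementary minors of a basis of its kernel. Hence this determinant is $\pm\alpha_{m+1}\cdots\alpha_{m+l}$ times a $j\times j$ minor of $M_l$. So $M_l$ has a minor of degree $l$.

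\emph{Upper bound.} Fix $p$. Let $\pi_k$ be the Pl\"ucker vector of $F_k^p$, scaled so that its entries are coprime polynomials in $\bX_k$. The matrix $A_k$ is invertible over the factorial ring $\Omega[X_{k-w},\dots,X_k][1/(\alpha_k\beta_k)]$. Therefore
\begin{equation}\label{eq:plucker}
(\wedge^pA_k)\,\pi_{k-1}=\mu_k\pi_k
\end{equation}
for a unit $\mu_k$ of this ring, and so $\deg\mu_k=0$. The entries of $\alpha_k\cdot\wedge^pA_k$ are linear forms, and $\pi_{k-w}$ does not involve $\bX_k$. Applying $w$ of these matrices to $\pi_{k-w}$ gives a polynomial multiple of $\pi_k$. So $\pi_k$ has total degree at most $w$, and the largest degree $d_k$ in $\lambda$ of its entries satisfies $0\le d_k\le w$ for $k\ge m$.

Let $\mathcal O$ be the valuation ring of rational functions with $\deg\le0$. Choose $Q_k\in\GL_r(\mathcal O)$ whose first $p$ columns span $F^p_k$ for every $p$. The matrix $Q_k^{-1}A_kQ_{k-1}$ is upper triangular, and its entries have degree at most $1$. By \eqref{eq:plucker}, the product of its first $p$ diagonal entries has degree $d_k-d_{k-1}$. Applying this for $p$ and $p-1$, we see that the product of the $p$-th diagonal entries over any interval of values of $k$ has degree at most $2w$. An entry of $Q_{m+l}^{-1}M_lQ_m$ is a sum of products, each made of at most $r$ such runs and fewer than $r$ other entries. So all entries of $M_l$ have degree at most $r(2w+1)$.

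For large $l$ the two bounds contradict each other.
\end{proof}

\section{Recognizing the three families}\label{sec:rec}
A reduced formula with more than one term has positive widths, and $\alpha_m$ and $\beta_m$ are multiples of single variables. Thus $A_m$ is invertible over the ring
\[R_m=\Omega[X_{m-w}^{\pm1},\dots,X_m^{\pm1}].\]

\subsection{Monomial solutions}
\begin{lemma}\label{lem:mono}
For $m>N$ let $A'_m$ be an invertible matrix over $R_m$. Suppose that for $m\ge N$ there are one-dimensional subspaces $F_m$, defined over $\Omega(\bX_m)$, with $A'_mF_{m-1}=F_m$. Then there are non-zero vectors $\by_m$ with $\by_m=A'_m\by_{m-1}$, and integers $e_i$, such that:
\begin{enumerate}[label=(\roman*)]
\item the entries of $\by_m$ are Laurent polynomials in the $X_i$ with $i\le m$;
\item if $i\le m-w$, then $X_i$ has exponent $e_i$ in every monomial occurring in $\by_m$.
\end{enumerate}
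\end{lemma}
\begin{proof}
Span $F_m$ by a vector $\pi_m$ of coprime polynomials in $\bX_m$. Then $A'_m\pi_{m-1}=\mu_m\pi_m$, where $\mu_m$ is a unit of $R_m$, that is, a scalar multiple of a monomial. Put $\by_m=\mu_{N+1}\cdots\mu_m\pi_m$. The variable $X_i$ occurs neither in $\mu_m$ for $m>i+w$ nor in $\pi_m$ for $m\ge i+w$.
\end{proof}

\begin{proposition}\label{prop:corner}
Let $t$ be a normalized reduced narrow semifield formula with at least three terms. Suppose that $i-k$ and $j-k$ attain their maxima on different terms. Then there are an integer $a\ge1$ and a sequence $g\in(\Omega^*)^\Z$ such that:
\begin{enumerate}[label=(\roman*)]
\item $t(i,j,k)\,g_j=-t(j,i,k)\,g_i$ for all $i,j,k$;
\item on the support, $j-i$ is a non-zero multiple of $a$, and it equals $a$ on the term that maximizes $j-k$.
\end{enumerate}
\end{proposition}
\begin{proof}
By assumption there are $a,b\ge1$ and $\eta_m\in L^*$ such that $E_m$ is a multiple of
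\begin{equation}\label{eq:corner}
X_{m-b}Y_m-\eta_mX_mY_{m-a}+(\text{terms }X_iY_j\text{ with }i,j<m).
\end{equation}

\emph{Step 1: a solution by monomials.} Apply Lemma~\ref{lem:mono} to $A_m$ and $F^1_m$. We get a non-zero solution $(y_m)$ of the equations $E_m=0$ for large $m$. By \eqref{eq:corner}, $y_m$ is the sum of $\eta_m(X_m/X_{m-b})\,y_{m-a}$ and a Laurent polynomial that is free of $X_m$. By iteration, $y_{m+ha}$ contains all monomials of $y_m$, multiplied by one fixed monomial. For $ha\ge w$, all monomials of $y_{m+ha}$ agree in the variables $X_i$ with $i\le m$, and these are the only variables in $y_m$. So $y_m$ is a scalar multiple of a monomial for all large $m$. On each residue class modulo $a$, the sequence is therefore eventually zero or eventually non-zero, and
\begin{equation}\label{eq:binom}
y_m=\eta_m\frac{X_m}{X_{m-b}}\,y_{m-a}\qquad\text{for all large }m.
\end{equation}
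At least one class is eventually non-zero.

\emph{Step 2: we have $a=b$.} Take any term of $t$ and represent it by $(i,j,m)$ with $m$ large and $y_j\ne0$. Since $E_m$ vanishes on $y$, there is another triple $(i',j',m)$ in the support such that $X_iy_j$ and $X_{i'}y_{j'}$ are non-zero and proportional. Clearly $j\neq j'$.

Encode the monomial $\prod X_u^{f_u}$ by $\sum f_uZ^{-u}$. By \eqref{eq:binom}, the monomial $y_j$ is encoded by the Laurent series $Z^{-j}(1-Z^b)/(1-Z^a)$, up to terms $Z^{-u}$ with $u$ below a bound that is independent of $j$. As $m$ is large and $i,j,i',j'$ are close to $m$, we get the exact identity
\[(Z^{-i}-Z^{-i'})(1-Z^a)=(Z^{-j'}-Z^{-j})(1-Z^b).\]
Name the two triples so that $j'>j$. Comparing lowest powers gives $i=j'>i'$, and then
\[(1-Z^{i-i'})(1-Z^a)=(1-Z^{j'-j})(1-Z^b).\]
If $a\ne b$, this forces $i-i'=b$ and $j'-j=a$, so $i-j=a$ and $i'-j'=-b$. Then the difference of the first two indices takes only two values on the support. A reduced formula with this property has at most two terms. Hence $a=b$.

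\emph{Step 3: antisymmetry.} By \eqref{eq:binom}, on each non-zero class $y_j/X_j$ is eventually a scalar multiple of a fixed monomial. By Lemma~\ref{lem:mono}(ii), this monomial is the same for all classes. After dividing by it, $y_j=g_jX_j$ with $g_j\in\Omega$ for large $j$.

Let $\mathcal A_m$ be the space of all $g\in\Omega^\Z$ with $g_j=\eta_jg_{j-a}$ for every $j$, such that $Y_j=g_jX_j$ solves $E_k=0$ for every $k\ge m$. These spaces have dimension at most $a$, they increase with $m$, and $\varphi(\mathcal A_m)=\mathcal A_{m+1}$. So they all coincide, and we have just seen that they are non-zero. This common space is stable under $\varphi$, so no coordinate vanishes identically on it. It therefore contains a sequence $g$ without zeros. Comparing coefficients in $E_k=0$ gives (i), and also $t(i,i,k)=0$. In particular the support is symmetric in $i$ and $j$, so $w=r$.

\emph{Step 4: divisibility by $a$.} Let $\delta$ be the greatest common divisor of the values of $j-i$ on the support. It divides $a$. Suppose that $\delta<a$. For an arbitrary solution put $y_j=g_jX_ju_j$ and $v_j=u_j-u_{j-\delta}$. By (i), the equation $E_m=0$ becomes
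\begin{equation}\label{eq:diff}
\sum_{i<j}t(i,j,m)\,g_j\,X_iX_j\,(u_j-u_i)=0.
\end{equation}
This is a recurrence of order $r-\delta\ge1$ for $v$. Its two extreme coefficients are non-zero multiples of monomials, because $t$ is reduced. So its companion matrices $A'_m$ are invertible over $R_m$. The linear map $\by_m\mapsto(v_m,\dots,v_{m-r+\delta+1})$ is surjective, is defined over $\Omega(\bX_m)$, and carries the matrices $A_m$ to the $A_m'$. The first member of the flag in Theorem~\ref{thm:tri}(b) with non-zero image thus gives one-dimensional subspaces as in Lemma~\ref{lem:mono}. Let $v$ be the non-zero solution provided by that lemma.

By \eqref{eq:diff}, for large $m$ the difference $u_m-u_{m-a}$ is $X_m^{-1}$ times a Laurent polynomial in variables of smaller index. Now
\[v_{j+a}-v_j=(u_{j+a}-u_j)-(u_{j+a-\delta}-u_{j-\delta}).\]
As $\delta<a$, every monomial on the right involves a variable of index greater than $j$. So every monomial of $v_j$ also occurs in $v_{j+a},v_{j+2a},\dots$. By Lemma~\ref{lem:mono}(ii), it has exponent $e_i$ in $X_i$ for every $i$. After dividing by this one monomial, $v_j\in\Omega$ for all large $j$. The products $X_iX_j$ in \eqref{eq:diff} are linearly independent over $\Omega$. Hence $u_j=u_{j-d}$ for all large $j$ and every value $d$ of the difference $j-i$ on the support. It follows that $u$ eventually has period $\delta$, so $v$ is eventually zero. This is a contradiction. So $\delta=a$, which proves (ii).
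\end{proof}

\subsection{The classification}\label{sec:proofmain}
\begin{theorem}\label{thm:six}
Let $t$ be a reduced narrow semifield formula with at least three terms. Then $t$ has exactly six terms. After shifting indices, $\cT_t$ is, term by term, the form \eqref{eq:det} with a factor $\omega\in L^*$ in front of the determinant, where $\tau=\sigma^{\pm a}$ and $4a$ is the common width of $t$. If $t$ has values in $K$, then $\omega,c_1,c_2,c_3\in K$.
\end{theorem}
\begin{proof}
List the six differences in the cyclic order
\[i-k,\quad j-k,\quad j-i,\quad k-i,\quad k-j,\quad i-j.\]
They do not all attain their maximum on the same term, so some two neighbours attain it on different terms. Permutations and reversal act transitively on the pairs of neighbours and do not affect the assertion. So we may assume that Proposition~\ref{prop:corner} applies to $t$. It gives $a$ and $g$.

Suppose $j-i$ attained its maximum on the term that maximizes $j-k$. This maximum would be $a$. By the symmetry of the support we would have $j-i=\pm a$ on every term, and $t$ would have only two terms. So $j-k$ and $j-i$ attain their maxima on different terms.

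We can therefore apply Proposition~\ref{prop:corner} again, now with the indices $(-k,-i,-j)$. Its conclusions are unaffected by a simultaneous shift of the first two indices, so only $k$ has to be shifted. We obtain $a'\ge1$ and, inverting and re-indexing the sequence from the proposition, an $h\in(\Omega^*)^\Z$ with
\[t(i,j,k)\,h_k=-t(k,j,i)\,h_i.\]
Moreover $i-k$ is a non-zero multiple of $a'$ on the support. By the symmetry in $i$ and $k$, it equals $a'$ on the term that maximizes $j-k$.

The function $t(i,j,k)g_jh_k$ changes sign under two different transpositions, and hence under all of them. So the support is invariant under all permutations, and $a'=a$. On the term that maximizes $j-k$ we have $j-k=a+a'=2a$. Every triple in the support thus consists of distinct integers that are congruent modulo $a$ and differ by at most $2a$. The terms are therefore represented by the six permutations of $(0,a,2a)$, and on these
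\[t(i,j,k)=\pm\frac{\omega}{g_jh_k},\]
where the sign is that of the permutation and $\omega$ is a constant.

Scale $g$ and $h$ so that $g_0=h_0=1$, and put $\tau=\sigma^a$. On the support we have $g_i/g_j=-t(i,j,k)/t(j,i,k)$. So $c_2=g_0/g_a$ lies in $L$, and $g_a/g_{2a}=c_2^\tau$. It follows that $T_2^uy=y^{\tau^u}/g_{ua}$ for $u=0,1,2$. The same holds for $h$ and $c_3=h_0/h_a$, and then $\omega\in L$. With $c_1=1$ this is the asserted form. All these constants lie in $K$ if the values of $t$ do.
\end{proof}

Proposition~\ref{prop:reduce} and Theorem~\ref{thm:six} show that \emph{every narrow semifield formula defines a field, a generalized twisted field or a determinant semifield, up to isotopy}. Note that $\tau$ generates $\Gal(L/K)$, because $n$ is prime and $0<a<n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The formula with $t(i,j,0)=c_{ij}$ has widths at most $n/6$, $n/6$ and $n/3$. So it is narrow.

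(b) Let the exponents be $(i_\nu,j_\nu)$, $1\le\nu\le\ell$. After an isotopy, $i_1=j_1=0$. Divide the torus $(\mathbb R/\Z)^{2\ell-2}$ into $144^{\ell-1}$ boxes of side $1/12$. Two of the $n$ points $(ui_\nu/n,uj_\nu/n)_{\nu\ge2}$, $0\le u<n$, lie in the same box. So for some $u\not\equiv0\pmod n$, all $ui_\nu$ and $uj_\nu$ are congruent modulo $n$ to integers of absolute value less than $n/12$. These integers are the exponents with respect to the generator $\sigma'$ with $\sigma'^u=\sigma$. After a shift, (a) applies.
\end{proof}

\subsection{Polynomials that work in infinitely many dimensions}
\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Write $f=\sum_ja_j(X)Y^{q^j}$. After an isotopy we may assume $a_0\ne0$. Put $M=|\GL_d(q)|$. We first show that $f$ defines a semifield on $\F_{q^n}$ for every prime $n$ that does not divide $M$. Suppose instead that $f(x,y)=0$ with $x,y\in\F_{q^n}^*$.

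The splitting field of a non-zero $q$-polynomial over $\F_q$ of degree at most $q^d$ has degree dividing $M$. So its roots in $\F_{q^n}$ lie in $\F_q$. By hypothesis, $f$ has no zero in $(\F_q^*)^2$. If $a_0(x)=0$, then $x\in\F_q$, the polynomial $f(x,Y)$ is non-zero, and $y\in\F_q$, which is impossible.

Hence $\partial f/\partial Y=a_0$ does not vanish at $(x,y)$. This point lies on a unique absolutely irreducible component $C$ of the curve $f=0$. The component $C$ is defined over $\F_{q^n}$, and it is neither a vertical line nor the line $Y=0$. The Galois group of $f$ over $\F_q(X)$ embeds in $\GL_d(q)$, so $C$ is also defined over an extension of $\F_q$ of degree dividing $M$. Thus $C$ is defined over $\F_q$. By the Weil bound, $f$ has zero divisors in every sufficiently large extension of $\F_q$, a contradiction.

The number $M$ has at most $d^2\log_2q$ prime factors. So if $q$ is large in terms of $d$, there is a prime $n_1\ge6d$ with $n_1\nmid M$ and $2n_1^4<q$. Apply Proposition~\ref{prop:reduce} and Theorem~\ref{thm:six} in dimension $n_1$. They show that the formula of $f$ arises, by substitutions with coefficients in $\F_q$, from a formula with at most two terms or from a multiple of the formula of \eqref{eq:det} with $c_1,c_2,c_3\in\F_q$ and $4a\le d$. This is an identity between formulas with values in $\F_q$, so it does not depend on $n_1$. It gives the required isotopy in every prime dimension $n>d$ in which $f$ defines a semifield.
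\end{proof}

\section{Conclusion and open problems}
We have classified the semifields of prime dimension over large fields that can be written with a narrow formula. In particular, if a further isotopy class exists, every one of its multiplications has more than $\log_{144}n$ terms. The essential use of narrowness is in Proposition~\ref{prop:close}, where a path has to be closed within $n$ steps. The main question left is whether this restriction can be removed.

\begin{problem}\label{prob:full}
Let $n$ be prime and $q$ large. Is every $n$-dimensional semifield over $\F_q$ isotopic to a field, a generalized twisted field or a determinant semifield?
\end{problem}

Some lower bound on $q$ is needed in both of our theorems. The Coulter--Matthews multiplication $x^9y+xy^9-x^3y^3+xy$ defines a semifield on $\F_{3^n}$ for all odd $n$ \cite{CoMa}. For $n\ge5$ it is neither a field nor a twisted field \cite{CH}, and there are no determinant semifields over $\F_3$.

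\begin{problem}
Does Theorem~\ref{thm:exc} hold with a $q_0$ that is independent of $d$?
\end{problem}

The constructions in \cite{Kolsch} are formulas on $L^2$ with few terms, and they also give recurrences. Their determinants need not split into linear factors, so Lemma~\ref{lem:closed} would have to be replaced.

\begin{problem}
Classify the semifields on $L^2$ and $L^3$ that are given by narrow formulas when $q$ is large.
\end{problem}

\begin{thebibliography}{99}
\bibitem{Albert} A.~A. Albert, Generalized twisted fields, \emph{Pacific J. Math.} 11 (1961), 1--8.
\bibitem{BZ} D.~Bartoli and Y.~Zhou, Exceptional scattered polynomials, \emph{J. Algebra} 509 (2018), 507--534.
\bibitem{CM} A.~Cafure and G.~Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.
\bibitem{CSZ} F.~Caullery, K.-U. Schmidt and Y.~Zhou, Exceptional planar polynomials, \emph{Des. Codes Cryptogr.} 78 (2016), 605--613.
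\bibitem{CH} R.~S. Coulter and M.~Henderson, Commutative presemifields and semifields, \emph{Adv. Math.} 217 (2008), 282--304.
\bibitem{CoMa} R.~S. Coulter and R.~W. Matthews, Planar functions and planes of Lenz--Barlotti class II, \emph{Des. Codes Cryptogr.} 10 (1997), 167--184.
\bibitem{GK} F.~G\"olo\u{g}lu and L.~K\"olsch, Commutative semifields from bijections of the Desarguesian plane, arXiv:2605.14009 (2026).
\bibitem{Grozman} P.~Ya. Grozman, Classification of bilinear invariant operators on tensor fields, \emph{Funct. Anal. Appl.} 14 (1980), 127--128.
\bibitem{Hum} J.~E. Humphreys, \emph{Linear Algebraic Groups}, Springer, 1975.
\bibitem{JS} B.~Jakubczyk and E.~D. Sontag, Controllability of nonlinear discrete-time systems: a Lie-algebraic approach, \emph{SIAM J. Control Optim.} 28 (1990), 1--33.
\bibitem{Kap} I.~Kaplansky, Three-dimensional division algebras II, \emph{Houston J. Math.} 1 (1975), 63--79.
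\bibitem{Knuth} D.~E. Knuth, Finite semifields and projective planes, \emph{J. Algebra} 2 (1965), 182--217.
\bibitem{Kolsch} L.~K\"olsch, A unifying construction of semifields of order $p^{2m}$, arXiv:2405.09068 (2024).
\bibitem{KSZ} L.~K\"olsch, P.~Santonastaso and Y.~Zhou, Iterative constructions of semifields 2-dimensional over a nucleus, arXiv:2611.25182 (2026).
\bibitem{Men77} G.~Menichetti, On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field, \emph{J. Algebra} 47 (1977), 400--410.
\bibitem{Men96} G.~Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, \emph{Geom. Dedicata} 63 (1996), 69--94.
\bibitem{NZ} G.~P. Nagy and Y.~Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651 (2026).
\bibitem{Sheekey} J.~Sheekey, New semifields and new MRD codes from skew polynomial rings, \emph{J. London Math. Soc.} 101 (2020), 432--456.
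\end{thebibliography}
\end{document}
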